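\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\sc Proof}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf A short proof of the structure theorem for hypersurfaces with strong finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\bf Key words:} ends of hypersurfaces, strong total curvature, Gauss map, Gauss--Kronecker curvature.}}

\begin{abstract}
We give a short proof of a theorem of do Carmo and Elbert. A complete orientable hypersurface of $\re^{n+1}$, $n\ge3$, with strong finite total curvature is proper and is diffeomorphic to a closed manifold with finitely many punctures. Its Gauss map extends continuously to the punctures if the Gauss--Kronecker curvature keeps one sign near each of them. The proof takes no limits of hypersurfaces and relies only on textbook results.
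\end{abstract}

\section{Introduction}

Consider a smooth immersion $\phi\colon M^n\to\re^{n+1}$ of a connected oriented manifold, complete in the induced metric. We write $g\colon M\to S^n$ for its Gauss map, $A=-dg$ for its shape operator, $|A|$ for the Euclidean norm of $A$, and $H_n=\det A$ for the Gauss--Kronecker curvature.

When $\phi$ is minimal and $\int_M|A|^n\,dM$ is finite, $M$ is compactified by adding one point to each end, and $g$ extends to the added points. This is due to Osserman \cite{O} for surfaces and to Anderson \cite{A} in higher dimensions. For surfaces, White \cite{W} replaced minimality by a sign condition on the curvature of the ends; see also M\"uller and \v Sver\'ak \cite{MS}.

Do Carmo and Elbert \cite{CE} found an analogue of White's result for $n\ge3$. Let $\rho$ be the intrinsic distance to a point $o\in M$. The immersion has {\it strong finite total curvature} if, for some $q>n$,
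\begin{equation}\label{hyp}
\int_M\Big(\rho^{\,q-n}|A|^q+\rho^{\,2q-n}\big|\nabla|A|\big|^q\Big)\,dM<\infty .
\end{equation}
Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{CE}.

\begin{thm}[do Carmo--Elbert]\label{main}
Suppose that $n\ge3$ and that the complete oriented hypersurface $\phi\colon M^n\to\re^{n+1}$ satisfies \eqref{hyp}. Then:
\begin{itemize}\itemsep=-1pt
\item[\rm i)] $\phi$ is a proper map.
\item[\rm ii)] There are a closed manifold $\ov M$ and points $z_1,\dots,z_k\in\ov M$ such that $M$ is diffeomorphic to $\ov M-\{z_1,\dots,z_k\}$.
\item[\rm iii)] If each $z_i$ has a punctured neighbourhood on which $H_n\ge0$ or on which $H_n\le0$, then $g$ has a continuous extension to $\ov M$.
\end{itemize}
\end{thm}

We keep the three stages of \cite{CE}, which Elbert and Nelli \cite{EN} have partly carried over to $\mathbb H^n\times\re$, and shorten each of them.

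The first stage is the decay $\rho|A|\to0$. In \cite{CE} it comes from Morrey's inequality by way of a compactness lemma for immersions and a blow-up argument. We apply the inequality once, on a geodesic ball of a well chosen radius.

The second stage is the description of the ends. In \cite{CE} the ends are rescaled, the limits are shown to be unions of planes, and transversality leaves a single plane. We work on one level set of $|\phi|$ and bound its diameter by the Bonnet--Myers theorem.

The third stage is the convergence of $g$ along an end. In \cite{CE} it rests on a theorem of Hartman and Nirenberg \cite{HN}, an induction on the rank of $A$ based on a lemma of Chern and Lashof \cite{CL}, and an area estimate for the Gauss image. We replace all three by Lemma \ref{max}, which is proved by Stokes' theorem and the second derivative test.

\medskip

\noindent{\bf Remark.} Condition \eqref{hyp} does not imply $\int_M|A|^n\,dM<\infty$. For example, take the graph of a smooth radial function $f(|x|)$ on $\re^n$ with $f'(t)=(\log t)^{-1/n}$ for large $t$. There $|A|$ and $\rho\big|\nabla|A|\big|$ are both of order $\rho^{-1}(\log\rho)^{-1/n}$, so \eqref{hyp} holds while $|A|^n$ is not integrable. We do not use the integrability of $|A|^n$ or of $H_n$. In fact, after Section 2 only the decay $\rho|A|\to0$ is needed.

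\medskip

Section 2 establishes this decay. Section 3 treats the ends and their normals at infinity, and Section 4 assembles the proof of Theorem \ref{main}. The results we quote are the theorems of Rauch and Bonnet--Myers, Klingenberg's lemma and Morrey's inequality; each is stated where it is used.

\section{Decay of the second fundamental form}

There is nothing to prove when $M$ is compact, so we assume that it is not. We translate so that $\phi(o)=0$, identify tangent vectors with their images under $d\phi$, and write
\begin{align*}
r&=|\phi|,\ \text{the extrinsic distance, so that } r\le\rho,\\
D_p(\ell)&=\text{the open intrinsic ball of centre $p$ and radius $\ell$}.
\end{align*}
By the Gauss equation, the sectional curvatures of $M$ satisfy $|K|\le|A|^2$. If $\gamma$ is a unit speed geodesic of $M$ and $c=\phi\circ\gamma$, then
\begin{equation}\label{geod}
c''=\langle A\gamma',\gamma'\rangle\,g,\qquad\text{hence}\qquad |c''|\le|A|.
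\end{equation}
Differentiating $|c|^2/2$ twice and polarizing, we get
\begin{equation}\label{hess}
\Hess(r^2/2)(v,w)=\langle v,w\rangle+\langle\phi,g\rangle\langle Av,w\rangle .
\end{equation}

\begin{lem}\label{local}
There is a constant $C=C(n,q)$ such that, whenever $\ell\sup_{D_p(\ell)}|A|\le1/2$,
$$
\Big(\ell\sup_{D_p(\ell)}|A|\Big)^q\le C\int_{D_p(\ell)}\Big(\ell^{\,q-n}|A|^q+\ell^{\,2q-n}\big|\nabla|A|\big|^q\Big)\,dM .
$$
\end{lem}

\begin{proof}
Both sides are invariant under dilations, so we may take $\ell=1$. Let $B$ be the open unit ball of $T_pM$. Since $|K|\le1/4$ on $D_p(1)$, Rauch's comparison theorem \cite[Chapter 10]{C} gives, for $v\in B$ with $t=|v|>0$,
$$
\frac{\sin(t/2)}{t/2}\,|w|\le|d(\exp_p)_v\,w|\le\frac{\sinh(t/2)}{t/2}\,|w| .
$$
Thus on $B$ the differential of $\exp_p$ changes lengths by a factor between $1/2$ and $2$.

Klingenberg's lemma \cite[Chapter 13, Proposition 2.12]{C} says that a cut point of $p$ nearest to $p$ is either conjugate to $p$ along a minimizing geodesic, or is the midpoint of a geodesic loop at $p$ made of two minimizing segments. So if $D_p(1)$ contained a cut point of $p$, it would contain a geodesic loop of length less than $2$. Along such a loop, \eqref{geod} gives $|c'-c'(0)|<1$. Then $\langle c,c'(0)\rangle$ is strictly increasing, and the loop cannot close.

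Hence $\exp_p\colon B\to D_p(1)$ is a diffeomorphism. Since $q>n$, Morrey's inequality \cite[Theorem 4.12]{AF}
$$
\sup_B|f|^q\le C(n,q)\int_B\big(|f|^q+|\nabla f|^q\big)\,dx
$$
holds for Lipschitz functions $f$ on $B$. We apply it to $f=|A|\circ\exp_p$ and change variables.
\end{proof}

\begin{prop}\label{decay}
If \eqref{hyp} holds, then $\rho|A|\to0$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
Fix $0<\ve\le1/2$, and let $p$ be a point with $\rho(p)|A|(p)\ge2\ve$. The function $\ell\mapsto\ell\sup_{D_p(\ell)}|A|$ is continuous, tends to $0$ with $\ell$, and is at least $\ve$ at $\ell=\rho(p)/2$. So it equals $\ve$ for some $\ell\le\rho(p)/2$. On $D_p(\ell)$ we have $\rho\ge\rho(p)/2\ge\ell$, and Lemma \ref{local} gives
$$
\ve^q\le C\int_{\{\rho\ge\rho(p)/2\}}\Big(\rho^{\,q-n}|A|^q+\rho^{\,2q-n}\big|\nabla|A|\big|^q\Big)\,dM .
$$
By \eqref{hyp}, the right hand side tends to $0$ as $\rho(p)\to\infty$. Hence the points $p$ with $\rho(p)|A|(p)\ge2\ve$ form a bounded set.
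\end{proof}

\section{The ends and their normals at infinity}

From now on we assume that $n\ge3$ and that $\rho|A|\to0$ at infinity. The first lemma is a vector form of a computation along minimizing geodesics found in \cite{A}, \cite{BJM} and \cite[Lemma 3.1]{CE}.

\begin{lem}\label{proper}
As $\rho\to\infty$, we have $r/\rho\to1$ and $\langle\phi,g\rangle/r\to0$. In particular, $\phi$ is proper.
\end{lem}

\begin{proof}
The function $\eta(s)=\sup_{\{\rho\ge s\}}\rho|A|$ is finite and decreases to $0$. Let $\gamma$ be a unit speed minimizing geodesic from $o$ to $p$, and put $c=\phi\circ\gamma$ and $T=c'(\rho(p))$. Since $(c-sc')'=-sc''$ and $\rho(\gamma(s))=s$, \eqref{geod} gives
$$
|\phi(p)-\rho(p)\,T|\le\int_0^{\rho(p)}\eta(s)\,ds=o(\rho(p)).
$$
Both limits follow, because $T$ is a unit vector orthogonal to $g(p)$. The sets $\{r\le t\}$ are therefore closed and bounded in the complete manifold $M$, hence compact.
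\end{proof}

It follows that $|\nabla r|^2=1-\langle\phi,g\rangle^2/r^2\to1$ at infinity. Fix $R>0$ such that $\nabla r\ne0$ on $\{r\ge R\}$. Since $r$ is proper, the flow of $\nabla r/|\nabla r|^2$ identifies $\{r\ge R\}$ with $\{r=R\}\times[R,\infty)$, the second coordinate being $r$. The closed manifold $\{r=R\}$ has finitely many components, and therefore so does $\{r\ge R\}$. We call the components of $\{r\ge R\}$ the {\it ends} of $M$.

Fix an end $V$ and set
$$
\Sigma_t=V\cap\{r=t\},\qquad t\ge R .
$$
The $\Sigma_t$ are closed, connected and diffeomorphic to one another, and $V\cong\Sigma_R\times[R,\infty)$.

In the next lemma, the curvature of $\Sigma_t$ is estimated as in Bessa, Gimeno and Palmer \cite[Section 2.3]{BGP}. The simple connectivity of $S^{n-1}$ plays the same role as in \cite{A} and \cite{CE}. Diameters of subsets of $S^n$ are measured in $\re^{n+1}$.

\begin{lem}\label{slices}
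We have $\diam g(\Sigma_t)\to0$ as $t\to\infty$, and $\Sigma_t$ is diffeomorphic to $S^{n-1}$.
\end{lem}

\begin{proof}
All limits are taken as $t\to\infty$ and are uniform on $\Sigma_t$. Note that $t|A|\le\rho|A|\to0$. By \eqref{hess}, the second fundamental form of $\Sigma_t$ in $M$ is, up to sign,
$$
\frac{\langle v,w\rangle+\langle\phi,g\rangle\langle Av,w\rangle}{t\,|\nabla r|},
$$
whose eigenvalues are $(1+o(1))/t$. The sectional curvatures of $M$ are $o(t^{-2})$. By the Gauss equation, those of $\Sigma_t$ are $(1+o(1))/t^2$.

By the Bonnet--Myers theorem \cite[Chapter 9]{C}, a closed connected manifold of dimension at least $2$ with sectional curvatures at least $a^{-2}$ has diameter at most $\pi a$. So, for large $t$, the intrinsic diameter of $\Sigma_t$ is at most $4t$, and
$$
\diam g(\Sigma_t)\le4t\max_{\Sigma_t}|A|\to0 .
$$

Now pick $y\in g(\Sigma_t)$, let $P$ be the orthogonal projection onto $y^\perp$, and put $e=\phi/t$. By the above and Lemma \ref{proper},
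$$
\langle y,g\rangle\to1,\qquad\langle e,g\rangle\to0,\qquad\langle y,e\rangle\to0 .
$$
Hence, for large $t$, the map $\theta=Pe/|Pe|$ from $\Sigma_t$ to the unit sphere $S^{n-1}$ of $y^\perp$ is well defined. If $d\theta(v)=0$, then $Pv$ is a multiple of $Pe$, so $v=\alpha e+\beta y$ for some $\alpha,\beta\in\re$. Being tangent to $\Sigma_t$, the vector $v$ is orthogonal to $e$ and to $g$, that is,
$$
\alpha+\beta\langle y,e\rangle=0,\qquad\alpha\langle e,g\rangle+\beta\langle y,g\rangle=0 .
$$
The matrix of this system tends to the identity, so $v=0$ when $t$ is large. Thus $\theta$ is a local diffeomorphism and, by compactness, a covering map. Since $S^{n-1}$ is simply connected, $\theta$ is a diffeomorphism.
\end{proof}

The sign of $H_n$ enters only through the following lemma. It is a variant of the boundary principle of Hartman and Nirenberg \cite[Theorem II]{HN}, and the idea of applying such a principle to annular pieces of an end comes from \cite{CE}. The computation with the Codazzi equation is the classical one that underlies the lemma of Chern and Lashof \cite{CL}.

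\begin{lem}\label{max}
Write $g=(g_1,\dots,g_{n+1})$ in an orthonormal basis of $\re^{n+1}$. Let $W\subset M$ be a compact domain with smooth boundary on which $g_{n+1}>0$ and $H_n$ does not change sign. Then $g_1(W)=g_1(\partial W)$.
\end{lem}

\begin{proof}
If not, there is a smooth function $\chi\ge0$ on $\re$ that vanishes on the compact set $g_1(\partial W)$ but not on all of $g_1(W)$. Put $u=\chi(g_1)$. Then $\Omega=W\cap\{u>0\}$ is a nonempty open subset of the interior of $W$.

We have $dg_1\wedge\dots\wedge dg_n=\pm g_{n+1}H_n\,dM$, with a sign fixed by the orientations. Also $du\wedge dg_1=0$, and $u=0$ on $\partial W$. By Stokes' theorem,
$$
\int_Wu\,g_{n+1}H_n\,dM=\pm\int_Wd\big(u\,g_n\,dg_1\wedge\dots\wedge dg_{n-1}\big)=0 .
$$
The integrand on the left does not change sign, so $H_n=0$ on $\Omega$.

Consider the function $F=(1+r^2)\,u$. The points near which $A$ has constant rank are dense in $\Omega$: in any open subset, take a point where the rank is largest. Near such a point, $\ker A$ is a smooth bundle of positive rank, so there is a unit vector field $X$ with $AX=0$. For every vector $Z$, the Codazzi equation and the symmetry of $A$ give
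$$
\langle A\nabla_XX,Z\rangle=-\langle(\nabla_XA)X,Z\rangle=-\langle(\nabla_ZA)X,X\rangle=\langle A\nabla_ZX,X\rangle=0 .
$$
So $dg$, and with it $du$, vanishes on both $X$ and $\nabla_XX$. Hence $Xu=0$ and $\Hess u(X,X)=0$. By \eqref{hess}, $\Hess(r^2)(X,X)=2$, and therefore
$$
\Hess F(X,X)=2u .
$$

Thus the largest eigenvalue of $\Hess F$ is at least $2u$ on a dense subset of $\Omega$, and by continuity on all of $\Omega$. But $F$ attains its maximum over $W$ at a point of $\Omega$, where $u>0$ and $\Hess F\le0$. This is a contradiction.
\end{proof}

\begin{prop}\label{limit}
If $H_n$ does not change sign outside a compact subset of the end $V$, then $g$ has a limit as $r\to\infty$ in $V$.
\end{prop}

\begin{proof}
Let $0<\ve<1/3$. By Lemma \ref{slices}, we can choose $s\ge R$ so that $\diam g(\Sigma_t)<\ve$ for all $t\ge s$ and $H_n$ does not change sign on $V_s=V\cap\{r\ge s\}$. Pick $y\in g(\Sigma_s)$, and let $P$ be the orthogonal projection onto $y^\perp$. Then $|Pg|<\ve$ on $\Sigma_s$. We claim that $|Pg|<3\ve$ on all of $V_s$.

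Otherwise, there is a first $t>s$ at which the continuous function $t\mapsto\max_{\Sigma_t}|Pg|$ equals $3\ve$. Let this maximum be attained at $p\in\Sigma_t$, and put $W=V\cap\{s\le r\le t\}$. Choose an orthonormal basis with $e_1=Pg(p)/(3\ve)$ and $e_{n+1}=y$.

On the connected set $W$ we have $|Pg|\le3\ve<1$. So $g_{n+1}$ does not vanish on $W$, and it is positive there because $y\in g(W)$. Moreover $g_1<\ve$ on $\Sigma_s$, while $g_1>2\ve$ on $\Sigma_t$ since $g_1(p)=3\ve$. Hence $g_1$ takes the value $2\ve$ on $W$ but not on $\partial W=\Sigma_s\cup\Sigma_t$. This contradicts Lemma \ref{max} and proves the claim.

As $V_s$ is connected, the claim also gives $\langle g,y\rangle>0$ on $V_s$, and so
$$
|g-y|\le\sqrt2\,|Pg|<5\ve\qquad\text{on }V_s .
$$
Since $\ve$ is arbitrary, the limit exists by Cauchy's criterion.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{decay}, the results of Section 3 apply to $\phi$. Part (i) is contained in Lemma \ref{proper}.

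For (ii), recall that $M$ is the union of the compact set $\{r\le R\}$ and finitely many ends. By Lemma \ref{slices}, each end is diffeomorphic to $S^{n-1}\times[R,\infty)$, with $r$ as the second coordinate. The map $(\omega,t)\mapsto\omega/t$ identifies this product with a closed ball of $\re^n$ minus its centre. Adding these centres $z_1,\dots,z_k$ to $M$, we obtain the closed smooth manifold $\ov M$.

For (iii), let $V$ be the end at $z_i$. The sets $V\cap\{r>s\}$ form a base of punctured neighbourhoods of $z_i$. So the sign hypothesis is that of Proposition \ref{limit}, and $g$ has a limit at $z_i$. These limits define the continuous extension of $g$ to $\ov M$. \qed

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AF} R. A. Adams and J. J. F. Fournier, {\it Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{A} M. T. Anderson, {\it The compactification of a minimal submanifold in Euclidean space by the Gauss map}, preprint, 1984.

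\bibitem{BGP} G. P. Bessa, V. Gimeno and V. Palmer, {\it Asymptotically extrinsic tamed submanifolds}, arXiv:1512.08667.

\bibitem{BJM} G. P. Bessa, L. Jorge and J. F. Montenegro, {\it Complete submanifolds of $\re^n$ with finite topology}, Comm. Anal. Geom. {\bf 15} (2007), 725--732.

\bibitem{C} M. do Carmo, {\it Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem{CE} M. do Carmo and M. F. Elbert, {\it Complete hypersurfaces in Euclidean spaces with strong finite total curvature}, arXiv:1512.04760. Our numbering and comparisons refer to the version of December 2015.

\bibitem{CL} S. S. Chern and R. K. Lashof, {\it On the total curvature of immersed manifolds}, Amer. J. Math. {\bf 79} (1957), 306--318.

\bibitem{EN} M. F. Elbert and B. Nelli, {\it On the structure of hypersurfaces in $\mathbb H^n\times\re$ with finite strong total curvature}, arXiv:1802.03059.

\bibitem{HN} P. Hartman and L. Nirenberg, {\it On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959), 901--920.

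\bibitem{MS} S. M\"uller and V. \v Sver\'ak, {\it On surfaces of finite total curvature}, J. Differential Geom. {\bf 42} (1995), 229--258.

\bibitem{O} R. Osserman, {\it Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. {\bf 80} (1964), 340--364.

\bibitem{W} B. White, {\it Complete surfaces of finite total curvature}, J. Differential Geom. {\bf 26} (1987), 315--326.

\end{thebibliography}

\end{document}
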